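\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{para}[equation]{}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\kx}{k^\times}
\newcommand{\kb}{\bar{k}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\dE}{{}^2\!E_6}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Gq}{G^{\mathrm{qs}}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
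\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{The index of a group of outer type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Tits index of every group of type $\dE$ with trivial Tits algebras, over every field of characteristic zero, in terms of the Rost invariant and an invariant of degree 5. It follows that a projective homogeneous variety for such a group has a rational point as soon as it has a zero-cycle of degree 1. We show by example that this is false when the Tits algebras are not trivial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Garibaldi and Petersson \cite{GP} found the index of the groups $G(A,K)$ of type $E_6$ that Tits's construction attaches to an Albert algebra $A$ and a quadratic extension $K$. These groups have trivial Tits algebras, but they are very special among the groups with that property. The even part of their Rost invariant is a symbol, and one of the possible indexes does not occur for them. We settle the general question:
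\begin{equation}\label{ques}
\parbox{4in}{\emph{What is the index of an arbitrary group of type $\dE$ with trivial Tits algebras?}}
\end{equation}

Let $k$ be a field of characteristic zero, and let $G$ be a simply connected $k$-group of type $\dE$ with trivial Tits algebras. Write $K$ for the associated quadratic extension, $a(G)$ for the Rost invariant, and $X_\Theta$ for the variety of parabolic subgroups that has a $k$-point exactly when the vertices in $\Theta$ are circled. The difficult variety is $X_2$. If $a(G)$ is a symbol killed by $K$, then $G$ is some $G(A,K)$, and $f_5(G):=f_5(A)$ depends only on $G$; see \ref{symbol}.

\begin{thm}\label{MT}
The following are equivalent:
\begin{enumerate}
\item $X_2$ has a $k$-point.
\item $X_2$ has a zero-cycle of degree $1$.
\item $a(G)=[K]\cdot[D]$ for a biquaternion algebra $D$, and
\[
f_5(G_{k(\varphi)})=0\quad\text{in } H^5(k(\varphi),\Z/2),
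\]
where $\varphi$ is the product of the norm form of $K$ with an Albert form of $D$.
\end{enumerate}
\end{thm}

Condition (3) makes sense because $a(G)$ becomes a symbol over the function field $k(\varphi)$. The theorem gives the full answer to \eqref{ques}.

\begin{cor}\label{table}
The group $G$ is anisotropic except in the following cases.
\begin{center}
\begin{tabular}{l|p{3.5in}}
circled vertices & condition\\ \hline
all & $a(G)=0$\\
$\alpha_1,\alpha_6,\alpha_2$ & $a(G)$ is a nonzero symbol killed by $K$, and $f_5(G)=0$\\
$\alpha_1,\alpha_6$ & $a(G)$ is a symbol not killed by $K$, so that $G=G(A,K)$, and $f_5(A)=\gamma\cdot a(G)$ for a symbol $\gamma$ with $\gamma\cdot[K]=0$\\
$\alpha_2$ & $a(G)$ is not a symbol, and \ref{MT}(3) holds
\end{tabular}
\end{center}
\end{cor}

It also gives the analogue for these groups of Springer's theorem on quadratic forms.

\begin{cor}\label{springer}
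A projective homogeneous variety for $G$ that has a zero-cycle of degree $1$ has a $k$-point.
\end{cor}

When $a(G)$ is a symbol, the index was known by \cite{GP} and a theorem of Geldhauser and Petrov \cite{GePe}; Geldhauser, Henke and Zhykhovich \cite{GHZ} have recently given a motivic account of $f_5(G)$ in that case. For the last row of the table, the Rost invariant supplied only a necessary condition. It is not sufficient, by Example \ref{aniso}.

The proof has two main steps. In \S\ref{odd} we show that (2) implies (1), by passing through a group of type $E_7$ and skew-hermitian forms over a quaternion algebra. In \S\S\ref{parity.sec}--\ref{spinor} we show that spinor norms of certain 10-dimensional quadratic forms descend from $k(\varphi)$ to $k$, using Steenrod operations and a computation on a compact real manifold. These steps are combined in \S\ref{end} with the isotropy criterion for $E_7$ of Garibaldi, Petrov and Semenov \cite{GPS}.

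Finally, \S\ref{final} concerns the groups with nontrivial Tits algebras whose index is asked for in \cite{GP}. We decide when $X_2$ has a zero-cycle of degree 1 for them, and we find that Corollary \ref{springer} fails.

\section{Notation and reminders}

We write $K=k(\sqrt d)$, with conjugation $\iota$, and $[K]$ for both the form $\qf{1,-d}$ and its cohomology class. Cohomology classes and symbols are mod 2, except that $a(G)$ may have larger order. The invariants of $I^nk$ are denoted by $e_n$. Roots are numbered as in Bourbaki.

\begin{para}\label{forms}\textbf{Hermitian and quadratic forms.}
A $K/k$-hermitian form $h$ is determined by its trace form $q_h(v)=h(v,v)$. A quadratic form of dimension $2n$ is a trace form if and only if it is hyperbolic over $K$ and has discriminant $d^n$. We call $h$ \emph{special} if it has rank 6 and $-\det h$ is a norm from $K$; for rank 6, this says that $q_h\in I^3k$. The trace forms of special forms are the products of $[K]$ with Albert forms. We use the following theorem of Hoffmann \cite{Ho}:
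\begin{equation}\label{hoff}
\text{\emph{$12$-dimensional forms in $I^3k$ with the same $e_3$ are similar.}}
\end{equation}

The group $\Sn(q)$ of spinor norms of $q$ is the kernel of $\kx\to H^1(k,\mu_2)\to H^1(k,\Spin(q))$. Knebusch's norm principle \cite[VII.5]{Lam} gives
\begin{equation}\label{kneb}
\kx\cap\Sn(q_E)=\Sn(q)\quad\text{if $[E:k]$ is odd.}
\end{equation}
The inclusion of $\SU(h)$ in $\SO(q_h)$ lifts to $\Spin(q_h)$. The set $H^1(k,\SU(h))$ classifies the forms with the rank and determinant of $h$, so it injects into $H^1(k,\SO(q_h))$. Hence:
\begin{equation}\label{lift}
\parbox{4in}{\emph{If the class of $\la\in\kx$ in $H^1(k,\Spin(q_h))$ comes from $H^1(k,\SU(h))$, then $\la\in\Sn(q_h)$.}}
\end{equation}
\end{para}

\begin{para}\label{symbol}\textbf{Rost invariants.}
Let $\Gq$ be the quasi-split simply connected group of type $\dE$ associated with $K$. Since $G$ has trivial Tits algebras, it is the twist of $\Gq$ by a class $\xi\in H^1(k,\Gq)$, which we fix. Up to sign, $a(G)$ is the Rost invariant of $\xi$. It does not depend on $\xi$, and the same is true for other types \cite[Lemma 2.1]{GP}. It is zero if and only if $G$ is quasi-split \cite{G}. In particular, $K$ splits $G$ if and only if it kills $a(G)$.

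If $a(G)$ is a symbol, then $G\cong G(A,K)$ for some $A$ \cite[Th.~3.3]{GePe}, and $A$ is reduced with $f_3(A)=a(G)$. If moreover $K$ kills $a(G)$, then by \cite[Th.~0.2, Prop.~2.3]{GP} the variety $X_2$ has a point over an extension of $k$ if and only if that extension kills $f_5(A)$. This property determines the symbol $f_5(A)$.
\end{para}

\begin{para}\label{E7}\textbf{The group of type $E_7$.}
There is an embedding of $\Gq$ in the split simply connected group of type $E_7$, with Rost multiplier 1, as the derived group of the centralizer of the norm-one torus of $K/k$ \cite[\S3]{G}. Twisting by $\xi$ gives $G\subset\Gh$, where $\Gh$ has trivial Tits algebras and $a(\Gh)=a(G)$.

Over $K$, the torus grades $\Lie\Gh$ in degrees $-1,0,1$, and $\iota$ reverses the grading. The part $V$ of degree 1 is a 27-dimensional representation of $G_K$. Its \emph{singular} vectors are the conjugates of highest weight vectors. They form a cone of dimension 17, and they are root elements of $\Lie\Gh_K$. Normalize the invariant bilinear form so that $[[x,y],x]=2(x,y)x$ for root elements $x$, and put $H(x):=(x,\iota x)$ for $x\in V$. This is a $G$-invariant hermitian form. For $a\in\kx$, consider the $k$-variety
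\[
\cO_a:=\{x\in V\mid x\text{ is singular and }H(x)=a\}.
\]
Over $\kb$, it consists of the pairs of singular vectors in $V$ and $V^*$ with pairing $a$. So it is homogeneous under $G$, with simply connected stabilizers of type $D_5$.

For $x\in\cO_a(k)$, the elements $x$ and $\iota x$ generate the Lie algebra of a $k$-subgroup of $\Gh$ of type $A_1$. In its 2-dimensional representation, $a^{-1}\sqrt d\,[x,\iota x]$ and $x+\iota x$ anticommute and have squares $d$ and $a$. So this subgroup is $\SL_1(Q)$ for the quaternion algebra $Q=(d,a)$.
\end{para}

\begin{lem}\label{root}
If $\Lie\Gh$ contains a $k$-rational root element, then $\cO_1$ has a $k$-point.
\end{lem}

\begin{proof}
The root elements form an irreducible variety of dimension 34, in which the $k$-points are dense because $\Gh(k)$ is dense in $\Gh$. Over $\kb$, each pair of singular vectors $x,y$ of degrees $1,-1$ with $(x,y)\ne0$ generates a copy of $\mathfrak{sl}_2$, which contains a nilpotent element $x+c[x,y]+y$. These are root elements, and they form a family of dimension $17+17$. Hence one of them is $k$-rational. For it we have $y=\iota x$, and the algebra $(d,H(x))$ is split. So $H(x)$ is a norm, and a multiple of $x$ lies in $\cO_1$.
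\end{proof}

We will apply the lemma in combination with \cite[Th.~10.18]{GPS}: a group of type $E_7$ with trivial Tits algebras, whose Rost invariant is a sum of two symbols with a common slot, is isotropic over an extension of odd degree. If such a group is split by a quadratic extension, its anisotropic kernel is not of type $E_6$. By Tits's tables \cite{Ti}, the vertex $\alpha_1$ is then circled, and there is a rational root element. Thus:
\begin{equation}\label{gps}
\parbox{4in}{\emph{If $a(G)=[K]\cdot[D]$ for a biquaternion algebra $D$, then $\cO_1$ has a point over an extension of odd degree.}}
\end{equation}

\section{The groups $G(h)$}

The Levi subgroup of $\Gq$ obtained by deleting $\alpha_2$ has derived group $\SU_6$, the special unitary group of the hyperbolic form. It commutes with a split $\SL_2$, whose center is $\{\pm1\}\subset\SU_6$. A special form $h$ defines a class in $H^1(k,\SU_6)$. We write $\xi(h)$ for its image in $H^1(k,\Gq)$ and $G(h)$ for the twisted group. Then $a(G(h))=e_3(q_h)$, and $\alpha_2$ is circled in the index of $G(h)$.

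\begin{lem}\label{unique}
If $X_2$ has a $k$-point, then $\xi=\xi(h)$ for some special $h$. For special forms $h$ and $h'$, the conditions $\xi(h)=\xi(h')$, $e_3(q_h)=e_3(q_{h'})$, and ``$h$ is similar to $h'$'' are equivalent.
\end{lem}

\begin{proof}
In the first claim, $\xi$ comes from the Levi subgroup, whose quotient by $\SU_6$ is $\mathbb{G}_m$. For the second, by \eqref{hoff} it is enough to see that scaling $h$ does not change $\xi(h)$. Scaling is twisting by $\{\pm1\}$, and this group lies in a split $\SL_2$ in $G(h)$.
\end{proof}

For the rest of this section, $G=G(h)$ and $U$ is the $K$-space underlying $h$. After exchanging $V$ and its dual if necessary, we have
\[
V=(U\ot K^2)\oplus\textstyle\bigwedge^4U
\]
as a representation of $\SU(h)\times\SL_2$. On $U\ot K^2$, the form $H$ is the product of $h$ with a hyperbolic plane. So for every $a$, the set $\cO_a(k)$ contains pure tensors $u\ot w$.

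\begin{lem}\label{normal}
Every $G(k)$-orbit in $\cO_a(k)$ contains a pure tensor.
\end{lem}

\begin{proof}
Let $e,f\in K^2$ have weights $1,-1$ for the diagonal torus of $\SL_2$, and let $N\subset G$ be the unipotent subgroup of positive weight. Its center is a root subgroup of $\SL_2$. The quotient by the center is an $\SU(h)$-stable $k$-form $R$ of $\bigwedge^3U$.

Let $x\in\cO_a(k)$ have component $u\ot f$ of weight $-1$. As $G(k)$ is dense in $G$, we may assume that $h(u,u)\ne0$. By the Bruhat decomposition, $x=n(u\ot f)$ for some $n\in N(K)$. The stabilizer of $u\ot f$ in $N(K)$ maps onto $u\wedge\bigwedge^2U\cong\bigwedge^2u^\perp$. This space has $k$-dimension 20, and it is a simple module over $k$ for $\SU(u^\perp)$, because the second exterior power of the standard representation of $\SL_5$ is not self-dual. It is not equal to $R$, since $R$ spans $\bigwedge^3U$ over $K$. Therefore $\bigwedge^3U=R\oplus(u\wedge\bigwedge^2U)$.

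Consequently $n=n_0zn_1$, where $n_0\in N(k)$, the element $z$ is central in $N(K)$, and $n_1$ fixes $u\ot f$. Then $n_0^{-1}x=u\ot zf$.
\end{proof}

Fix a pure tensor $x_0=u\ot w$ in $\cO_a(k)$, and write $h=h_0\perp\qf\alpha$ with $\alpha=h(u,u)$. The stabilizer $S$ of $x_0$ in $G$ contains $\SU(h_0)$.

\begin{prop}\label{kernel}
The kernel of $H^1(k,S)\to H^1(k,G)$ is contained in the image of $H^1(k,\SU(h_0))$.
\end{prop}

\begin{proof}
The kernel is in bijection with the $G(k)$-orbits in $\cO_a(k)$. The pure tensors in $\cO_a$ form a homogeneous space for $\SU(h)\times\SL_2$. In that group, the stabilizer of $x_0$ consists of the pairs $(g,t)$ with $gu=zu$ and $tw=z^{-1}w$ for a scalar $z$, and restriction to $u^\perp$ identifies it with $\mathrm{U}(h_0)$. By Lemma \ref{normal}, the kernel comes from $H^1(k,\mathrm{U}(h_0))$.

Every hermitian form of rank 5 is similar to one with the determinant of $h_0$. So the kernel comes from the subgroup $\{\pm1\}\times\SU(h_0)$. But $-1\in\mathrm{U}(h_0)$ is the pair $(-1,-1)$, which is trivial in $G$.
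\end{proof}

Let $Q=(d,a)\supset K$, and let $M$ be the centralizer in $\Gh$ of the subgroup $\SL_1(Q)$ attached to $x_0$. It is simply connected of type ${}^1\!D_6$ and contains $S$. The 56-dimensional and adjoint representations of $\Gh$ show that the vector representation of $M$ has Tits algebra $Q$, and that the half-spin representations have Tits algebras $k$ and $Q$.

For a hermitian form $h'$, let $\sigma(h')$ be the skew-hermitian form over $Q$ obtained from $\sqrt d\,h'$ by extending scalars. Over the function field $k(Q)$ of the conic, Morita equivalence takes $\sigma(h')$ to $q_{h'}$ multiplied by a scalar that is independent of $h'$.

\begin{lem}\label{stab}
If $Q$ is split, then $S\cong\Spin(q_{h_0})$. If $Q$ is not split, then $M\cong\Spin(\sigma(h))$. Both isomorphisms restrict to the natural map on $\SU(h_0)$.
\end{lem}

\begin{proof}
Over $\kb$, the vector representation of $M$ restricts on $S$ to the vector representation plus a trivial plane. The vector representation of $S$ restricts on $\SL_5$ to the sum of the standard representation and its dual, and the invariant quadratic form on this sum is unique up to a scalar. This proves the first claim.

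In the second case, it shows that $M=\Spin(\sigma(h_0)\perp\qf z)$ for a pure quaternion $z$. Over $k(Q)$, the corresponding quadratic form lies in $I^3$. Its discriminant shows that $z^2\in dk^{\times2}$, so $\qf z\cong\sigma(\qf\beta)$ for some $\beta\in\kx$. Its Clifford invariant shows that $(d,\alpha\beta)$ is split by $k(Q)$. Thus $\beta$ equals $\alpha$ or $a\alpha$ up to a norm from $K$. Finally $\sigma(\qf{a\alpha})\cong\sigma(\qf\alpha)$, because $\bar\jmath\sqrt d\,j=a\sqrt d$ for the standard generator $j$ of $Q$ with $j^2=a$.
\end{proof}

\section{The groups $G(h,\la)$}

Take $a=1$ in the previous section, so that $G(h)$ contains $S=\Spin(q_{h_0})$. For $\la\in\kx$, let $G(h,\la)$ be the twist of $G(h)$ by the class of $\la$ in $H^1(k,S)$. The choice of $x_0$, and with it the subform $h_0$, is understood.

\begin{prop}\label{Ghl}
\begin{enumerate}
\item[(a)] $a(G(h,\la))=e_3(q_h)$.
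\item[(b)] The vertex $\alpha_2$ is circled for $G(h,\la)$ if and only if $\la\in\Sn(q_{h_0})$.
\item[(c)] If $G$ is split by $K$ and $\cO_1$ has a $k$-point, then $G$ is some $G(h,\la)$.
\end{enumerate}
\end{prop}

\begin{proof}
The inclusion of $S$ has Rost multiplier 1, and twisting by $\la$ does not change the quadratic form. This gives (a).

If $\la$ is a spinor norm, then $G(h,\la)\cong G(h)$. Conversely, if $\alpha_2$ is circled, then the class of $\la$ in $H^1(k,G(h))$ is trivial by (a) and Lemma \ref{unique}. Now (b) follows from Prop.~\ref{kernel} and \eqref{lift}.

For (c), write $\Gq=G(h')$ with $h'$ hyperbolic. As $\cO_1$ has a $k$-point, $\xi$ comes from a class $\eta\in H^1(k,\Spin(q_{h'_0}))$. The corresponding 10-dimensional form $q$ is congruent to $q_{h'_0}$ modulo $I^3k$, and $e_3(q_K)=a(G)_K=0$. So $q_K$ is hyperbolic by the Arason--Pfister Hauptsatz, and $q=q_{h_0}$ for some $h_0$. Comparing Clifford invariants gives $\det h_0=\det h'_0$ modulo norms. Thus $h_0$ defines a class in $H^1(k,\SU(h'_0))$ with the same image as $\eta$ in $H^1(k,\SO(q_{h'_0}))$, and the two differ by some $\la\in H^1(k,\mu_2)$.
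\end{proof}

\begin{eg}\label{aniso}
Let $h$ be special and anisotropic, so that $e_3(q_h)$ is not a symbol by \eqref{hoff}. An indeterminate $t$ is not a spinor norm of $q_{h_0}$ over $k(t)$. So $G(h,t)$ is anisotropic by \cite[Prop.~2.3]{GP}, although it has the same Rost invariant as the isotropic group $G(h)$.
\end{eg}

\section{Extensions of odd degree}\label{odd}

In this section, $E/k$ is a finite extension of odd degree. The first lemma is modeled on Rost's descent of Pfister forms \cite{Ro}.

\begin{lem}\label{descent}
Let $b\in H^3(k,\Z/2)$. If $b_E$ is the invariant $e_3$ of the trace form of a special form over $E$, then the same holds for $b$ over $k$.
\end{lem}

\begin{proof}
Let $\varphi$ be the trace form over $E$, and let $\varphi_1,\varphi_2$ be its two pullbacks to $E\ot E$. By \eqref{hoff}, $\varphi_2\cong c\varphi_1$ for a unit $c$. Hence
\[
\varepsilon:=e_4(\varphi_1-\varphi_2)=(c)\cdot b.
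\]
Over $E\ot E\ot E$ we have $\varepsilon_{12}=\varepsilon_{13}+\varepsilon_{23}$. Take the corestriction along the third factor. Since the degree is odd, we find that $\varepsilon$ is the sum of the two pullbacks of $(c_0)\cdot b$, where $c_0\in E^\times$ is the norm of $c$ along the second factor. Replacing $\varphi$ by $c_0\varphi$, we may therefore assume that $\varepsilon=0$. Then $\varphi_1\perp-\varphi_2$ lies in $I^5$ and has dimension 24, so $\varphi_1\cong\varphi_2$.

Choose a linear form $s\colon E\to k$ whose Scharlau transfer sends $\qf1$ to $\qf1$ in the Witt ring. Because $\varphi_1\cong\varphi_2$, the class $s_*\varphi$ restricts to $\varphi$ over $E$. It is represented by a 12-dimensional form, lies in $I^3k$, has invariant $b$, and is killed by $K$, since each of these statements can be checked over $E$.
\end{proof}

\begin{prop}\label{odd.prop}
If $G$ is split by $K$ and $X_2$ has an $E$-point, then $X_2$ has a $k$-point.
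\end{prop}

\begin{proof}
\emph{Step 1. Reduction to a stabilizer.} The class $a(G)$ is killed by 2. By Lemmas \ref{unique} and \ref{descent}, it equals $e_3(q_h)$ for a special form $h$ over $k$. View $G$ as the twist of $G(h)$ by a class $\xi'\in H^1(k,G(h))$. By Lemma \ref{unique}, $\xi'$ is trivial over $E$.

Because $G_K$ is split, its representation $V$ contains a singular vector $x$ with $a:=H(x)\ne0$. Choose a pure tensor $x_0$ for $G(h)$ with the same value $a$, and let $h_0,\alpha,S,Q,M$ be as in Lemma \ref{stab}. The existence of $x$ means that $\xi'$ comes from a class $\eta\in H^1(k,S)$. We will show that the variety $\cO_1$ for $G$ has a $k$-point. This is clear if $Q$ is split, so in Steps 2 and 3 we assume that it is not.

\smallskip\noindent
\emph{Step 2. The twist of $M$.} Let $\sigma$ be the twist of $\sigma(h)$ by $\eta$. By Prop.~\ref{kernel}, $\eta_E$ comes from a class in $H^1(E,\SU(h_0))$, that is, from a form $h'_0$. Put $h':=h'_0\perp\qf\alpha$. Then $\sigma_E\cong\sigma(h')$ by Lemma \ref{stab}. Also $\xi(h')=\xi(h)_E$, so $h'$ is similar to $h_E$. Hence $\sigma_E\cong c\,\sigma(h)_E$ for some $c\in E^\times$.

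Isometry of skew-hermitian forms descends along extensions of odd degree \cite{BL}, so this isometry exists over $k(c)$. The usual Scharlau transfer for $k(c)/k$ sends $\qf1$ to $\qf1$ and $\qf c$ to $\qf{N(c)}$ in the Witt ring. By Frobenius reciprocity, $\sigma\cong N(c)\,\sigma(h)$ over $k$.

Thus the twist $M_\eta$ is isomorphic to $M$. Twisting by $\eta$ does not change the Tits algebras, and those of the two half-spin representations differ. So the isomorphism respects the natural identification of the Dynkin diagrams. It follows that $\eta$ is trivial in the cohomology of the adjoint group of $M$, and that its image in $H^1(k,M)$ comes from the center of $M$.

\smallskip\noindent
\emph{Step 3. The twist of $\widehat{G(h)}$.} The center of $M$ is the product of the centers of $\widehat{G(h)}$ and $\SL_1(Q)$. Hence $\Gh$ is isomorphic to the twist of $\widehat{G(h)}$ by the class of some $\nu\in\kx$ in $H^1(k,\SL_1(Q))$. The two groups have the same Rost invariant, so $(\nu)\cdot[Q]=0$. That is, $\nu$ is a reduced norm, and $\Gh\cong\widehat{G(h)}$. The Lie algebra of the latter group has rational root elements. By Lemma \ref{root}, $\cO_1$ has a $k$-point.

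\smallskip\noindent
\emph{Step 4. Conclusion.} By Prop.~\ref{Ghl}(c), $G$ is of the form $G(h'',\la)$. By part (b), $\la$ is a spinor norm of $q_{h''_0}$ over $E$. It is one over $k$ by \eqref{kneb}, and we apply (b) again.
\end{proof}

\section{A parity lemma}\label{parity.sec}

We write $\Ch$ for Chow groups modulo 2 and $\Sq=\sum\Sq^i$ for the Steenrod operation, where $\Sq^i$ raises codimension by $i$. On $\Ch^m$, the operation $\Sq^m$ is the square, and $\Sq^i=0$ for $i>m$. For a morphism $f$ of smooth projective varieties with virtual normal bundle $N_f$, we have $\Sq(f_*\beta)=f_*(\Sq(\beta)\,c(N_f))$; see \cite[\S61]{EKM}. The idea of producing cycles by dividing such relations by 2 is Vishik's \cite{Vi}.

\begin{lem}\label{parity}
Let $Y$ be a smooth projective variety of dimension $21$ and $X$ a smooth projective quadric of dimension $9$. There is a function
\[
n\colon\Ch^{15}(Y_{\kb}\times X_{\kb})\to\Z/2,
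\]
depending only on $Y_{\kb}$ and $X_{\kb}$, with the following properties.
\begin{enumerate}
\item[(a)] $n(\Gamma+\Gamma')=n(\Gamma)+n(\Gamma')+\deg(\Gamma\,\Gamma')$.
\item[(b)] $n(\beta\times1)=0$ for $\beta\in\Ch^{15}(Y_{\kb})$.
\item[(c)] If $\Gamma$ is defined over $k$ and $n(\Gamma)=1$, then $Y$ has a zero-cycle of odd degree.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be the hyperplane class of $X$, so $c(-T_X)=(1+2t)(1+t)^{-11}$. Put $J=\{0,1,3,4\}$ and
\[
g(t):=c(-T_X)\sum_{j\in J}(t+t^2)^j-1.
\]
Modulo $2$ and $t^{10}$, we have
\[
g(t)\equiv(1+t)^5(1+t+t^2+t^3+t^5+t^6+t^8)-1\equiv t^5+t^7.
\]
As $t^5$ is divisible by 2 in $\CH(X_{\kb})$, we can write $g(t)=2u$ there, and the 0-dimensional component of $u$ has even degree. For an integral lift $\widetilde\Gamma$ of $\Gamma$, define
\[
n(\Gamma):=\tfrac12\deg\widetilde\Gamma^2+\deg(\Sq(\Gamma)\,u)\pmod 2.
\]
The computation below, applied over $\kb$, shows that $\deg\widetilde\Gamma^2$ is even. The value of $n$ does not depend on the lift, and (a) and (b) are immediate.

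Suppose that $\Gamma$ is defined over $k$. By resolution of singularities we may take $\widetilde\Gamma=f_*[W]$, where $f\colon W\to Y\times X$ and $W$ is smooth and projective of dimension 15. Let $p$ be the projection to $Y$, and put $\pi=pf$. The zero-cycle $\widetilde\Gamma^2-f_*c_{15}(N_f)$ is divisible by 2, because $\Sq^{15}\Gamma=\Gamma^2$.

Let $z_j$ be the 0-dimensional component of $\pi_*((t+t^2)^jc(N_\pi))$. Modulo 2 it is $\Sq^{15-j}(\pi_*t^j)$. This vanishes for $j\le4$, since $\pi_*t^j$ has codimension $6+j<15-j$. Hence
\[
p_*\big(\widetilde\Gamma^2-f_*c_{15}(N_f)\big)+\sum_{j\in J}z_j=2z\quad\text{for some } z\in\CH_0(Y).
\]
Because $c(N_\pi)=c(N_f)\,c(-T_X)$, the left side has degree $\deg\widetilde\Gamma^2+2\deg(f_*c(N_f)\,u)$. So $\deg z\equiv n(\Gamma)\pmod 2$, which proves (c).
\end{proof}

\section{Spinor norms}\label{spinor}

This section concerns quadratic forms only. Its goal is the following result.

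\begin{thm}\label{Sn.thm}
Let $h=h_0\perp\qf\alpha$ be special, and put $q=q_{h_0}$ and $\varphi=q_h$. If $\la\in\kx$ is a spinor norm of $q$ over $k(\varphi)$, then it is a spinor norm of $q$ over $k$.
\end{thm}

By specialization, an element of $\kx$ that is a spinor norm over a purely transcendental extension is one over $k$. So we may assume that $\varphi$ is anisotropic. Write $h_0=\qf{a_1,\dots,a_5}$ and $\alpha=-a_1\cdots a_5$. After multiplying $d$ and the $a_i$ by squares of new indeterminates, we may also assume that they are algebraically independent over $\Q$. The varieties $X$, $Y$, $Z$ and $\Sigma$ below are constructed over $k_0:=\Q(d,a_1,\dots,a_5)$.

\begin{para}\label{quadric}\textbf{The quadric $X$.}
Let $X$ be the 9-dimensional quadric of $q\perp\qf\alpha$, and put $F=k(X)$. The form $\varphi=q\perp\alpha[K]$ has first Witt index 2, like every anisotropic 12-dimensional form in $I^3$. So $F$ and $k(\varphi)$ are stably isomorphic, and $X$ has first Witt index 1 \cite[\S74]{EKM}. Therefore \cite[\S75]{EKM}:
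\begin{equation}\label{mult}
\parbox{4in}{\emph{The degrees of a class in $\Ch_9(X\times X)$ over the two factors agree modulo $2$.}}
\end{equation}
This remains true over every extension of $k$ over which $\varphi$ is anisotropic.

The form $q_F$ is anisotropic, for otherwise there would be a non-dominant rational map from $X$ to itself, contradicting \eqref{mult}. The form $\varphi_F$ is Witt equivalent to $c\pi$ for a scalar $c$ and a 3-Pfister form $\pi$ containing $[K]$. Hence $q_F\cong c\pi\perp-\alpha[K]$ is a neighbor of a 4-Pfister form $\rho$.
\end{para}

\begin{para}\textbf{The varieties $Y_\la$.}
Put $S=\Spin(q)$ and $Z=S/\SU(h_0)$, a variety of dimension 21. Choose a smooth projective $S$-equivariant compactification $Y$ of $Z$. Let $Z_\la\subset Y_\la$ be the twists by the class of $\la$ in $H^1(k,S)$. Since $S$ is connected, the Chow groups of $Y$ and $Y_\la$ over an algebraic closure are canonically identified. For every extension $L/k$,
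\begin{equation}\label{Y.point}
Y_\la\text{ has a zero-cycle of odd degree over }L\iff\la\in\Sn(q_L),
\end{equation}
and in that case $Y_\la\cong Y$ over $L$. Indeed, a point of $Y_\la$ over an extension $L'/L$ of odd degree gives a point of $Z_\la$ over $L'((t))$, by smoothness. By \eqref{lift}, $\la$ is a spinor norm over $L'((t))$. Taking leading coefficients, it is one over $L'$, and hence over $L$ by \eqref{kneb}. The converse is clear.
\end{para}

\begin{lem}\label{small}
\begin{enumerate}
\item[(a)] The product of a class in $\Ch^9(Y_F)$ and a class in $\Ch^{12}(Y_F)$ has even degree.
\item[(b)] If $\Gamma\in\Ch^{15}(Y_F\times X_F)$ vanishes over the generic point of $X_F$, then $n(\Gamma)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Vishik's theorem \cite[\S3]{Vi}: in characteristic zero, a geometric class in $\Ch^m$ of a smooth quasi-projective variety that is defined over the function field of a quadric of dimension greater than $2m$ is defined over the base field.

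Let $\mu$ be an indeterminate. As $q_F$ is anisotropic, $\mu$ is not a spinor norm over $F(\mu)$, so $Y_\mu$ has no zero-cycle of odd degree there. Over the function field of the 30-dimensional quadric of $\qf{1,-\mu}\ot\rho$, the neighbor $\qf{1,-\mu}\ot q$ is isotropic. So over that field $\mu$ is a spinor norm and $Y_\mu\cong Y$. By Vishik's theorem, for every smooth projective $F$-variety $X'$ and every $m\le14$, each class in $\Ch^m(Y_F\times X')$ agrees geometrically with a class on $Y_\mu\times X'$ defined over $F(\mu)$.

Taking $X'$ to be a point gives (a). In (b), $\Gamma$ is a sum of push-forwards of classes of codimension at most 14 on varieties $Y_F\times X'$, where $X'$ resolves a proper subvariety of $X_F$. So $\Gamma$ is defined on $Y_\mu\times X$ over $F(\mu)$, and $n(\Gamma)=0$ by Lemma \ref{parity}(c).
\end{proof}

For a class $\Gamma$ of codimension 15 on $Y\times X$, we write $\Gamma_0\in\Ch^{15}(Y_{\kb})$ for its restriction to a fiber over $X$, and $\Gamma_1\in\Ch^6(Y_{\kb})$ for its push-forward to $Y$.

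\begin{lem}\label{Sigma}
There is a class $\Sigma\in\Ch^{15}(Y\times X)$ such that $\deg(\Sigma_0\Sigma_1)$ is odd.
\end{lem}

\begin{proof}
\emph{Step 1. Construction of $\Sigma$.} We work over $k_0$. Let $\Psi$ be the even exterior algebra of the $K$-space underlying $h_0$; it is a half-spin representation of $S_K$. The stabilizer in $S$ of $\psi_0=1$ is $\SU(h_0)$, so we may identify $Z$ with the orbit of $\psi_0$.

The other half-spin representation is the conjugate of $\Psi$. Hence Clifford multiplication attaches to each vector $v$ in the space of $q$ a semilinear map $c_v\colon\Psi\to\Psi$. This assignment is $S$-equivariant, and $c_v^2=e\,q(v)$ for a fixed $e\in k_0^\times$. Let $X^\circ\subset X$ be the affine quadric $q(v)=-\alpha$. For a point $v$ of $X^\circ$, the algebra $(d,-\alpha e)$ generated by $K$ and $c_v$ is the Tits algebra of the spin representation of $\Spin(v^\perp)$. It is split, because $v^\perp\perp\qf{-\alpha d}$ is Witt equivalent to $\varphi\in I^3$. The Brauer group of $k_0$ injects into that of $k_0(X)$, so $-\alpha e$ is a norm from $K$. Rescaling, we may assume that $c_v^2=1$ on $X^\circ$. Let $\Sigma$ be the closure of
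\[
\{(\psi,v)\in Z\times X^\circ\mid\psi+c_v\psi=\psi_0+c_v\psi_0\}.
\]
It is stable under $\SU(h_0)$.

The group $\SU(h_0)$ is transitive on $X^\circ$. So $\Spin(v^\perp)$ is transitive on $Z$, with stabilizer a form of $\SL_4$. The map $\psi\mapsto\psi+c_v\psi$ sends $Z$ equivariantly to the 16-dimensional spin representation of $\Spin(v^\perp)$. It is not zero, since otherwise $K\psi_0$ would be stable under all the $c_v$.

Now embed $k_0$ in $\R$ with $d<0$ and all $a_i>0$. Then $X(\R)=X^\circ(\R)$ is the sphere $\mathbb{S}^9$. Also $Z(\R)=\Spin(10)/\SU(5)$, since a hermitian form is determined by its trace form. This manifold is compact and dense in $Y(\R)$, so it equals $Y(\R)$. For real $v$, the spinor $\psi_0+c_v\psi_0$ is nonzero, hence anisotropic, and its stabilizer is $\Spin_7$. It follows that $\Sigma\cap(Z\times X^\circ)$ is a bundle over $X^\circ$ with geometric fiber $\Spin_7/\SL_4$, so it is smooth of dimension 15. On real points, $\psi\mapsto\psi+c_v\psi$ is a fibration
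\[
\mathbb{S}^6=\Spin(7)/\SU(4)\longrightarrow Z(\R)\longrightarrow\Spin(9)/\Spin(7)=\mathbb{S}^{15}.
\]

\smallskip\noindent
\emph{Step 2. The degree.} By this fibration, $H^*(Z(\R),\Z/2)$ has a basis $1,x,y,xy$ with $\deg x=6$ and $\deg y=15$. The parity of $\deg(\Sigma_0\Sigma_1)$ can be computed from the classes of the cycles in the cohomology of the real points \cite{BH}. The class of $\Sigma_0$ is that of a fiber $\mathbb{S}^6$, namely $y$. We must show that the class of $\Sigma_1$ is $x$. Suppose instead that it is zero.

Consider the Gysin sequence in $\SU(5)$-equivariant cohomology mod 2:
\[
H^{15}_{\SU(5)}(Z(\R))\to H^{15}_{\SU(5)}(Z(\R)\times\mathbb{S}^9)\to H^{6}_{\SU(5)}(Z(\R))\xrightarrow{c_5}H^{16}_{\SU(5)}(Z(\R)).
\]
The invariant submanifold $\Sigma(\R)$ has a class in the second group. Let $\beta$ be its image in the third. By assumption $\beta$ vanishes in ordinary cohomology, so it comes from $H^6(B\SU(5))$. As $\psi_0$ is a fixed point, the polynomial ring $H^*(B\SU(5))$ injects into the equivariant cohomology of $Z(\R)$. Thus $c_5\beta=0$ forces $\beta=0$, and by exactness $y$ lifts to an equivariant class. So does $x$, again because there is a fixed point.

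Let $A\subset\SU(5)$ be the group of diagonal matrices with entries $\pm1$. All of the cohomology of $Z(\R)$ lifts to $A$-equivariant cohomology. By Borel's localization theorem \cite[Ch.~IV]{Hs}, the cohomology of the fixed set $Z(\R)^A$ then has total dimension 4. But the vectors of $\bigwedge^{\mathrm{even}}\C^5$ fixed by $A$ are the multiples of $\psi_0$, and $Z(\R)$ meets this line in a circle. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sn.thm}]
By hypothesis, $Y_\la\cong Y$ over $F$. Transport the generic fiber of $\Sigma$ by this isomorphism and take its closure. We obtain a class $\Gamma\in\Ch^{15}(Y_\la\times X)$, defined over $k$, with $\Gamma_0=\Sigma_0$. By Lemma \ref{parity}(c) and \eqref{Y.point}, it suffices to prove that $n(\Gamma)=1$.

The variety $X_F$ is rational. So over $F$ we can write $\Gamma=\beta\times1+\Gamma'$, where $\Gamma'$ vanishes over the generic point of $X_F$, and $\beta$ is geometrically equal to $\Gamma_0$. Lemmas \ref{parity} and \ref{small}(b) give
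\begin{equation}\label{nGamma}
n(\Gamma)=\deg(\Gamma_0\Gamma_1)=\deg(\Sigma_0\Gamma_1).
\end{equation}

Put $L=k(Y_\la)$. We claim that $\varphi_L$ is anisotropic. If not, there are rational maps $f\colon X\dashrightarrow Y_\la$ and $g\colon Y_\la\dashrightarrow X$. The composite of their graphs is a class in $\Ch_9(X\times X)$ of degree 1 over the first factor. Its degree over the second factor is $\deg(f_*[X]\cdot g^*[P])$, where $P$ is an $F$-point of $X$. This number is even by Lemma \ref{small}(a), contrary to \eqref{mult}. The claim follows.

Over $L$ we have $Y_\la\cong Y$, so $\Gamma$ and $\Sigma$ both live on $Y_L\times X_L$. Pull them back to $Y\times X\times X$ along the two projections, multiply, and push forward to $X\times X$. The result lies in $\Ch_9(X_L\times X_L)$, and its degrees over the two factors are $\deg(\Sigma_0\Gamma_1)$ and $\deg(\Gamma_0\Sigma_1)$. By the claim and \eqref{mult}, they agree modulo 2. The second is $\deg(\Sigma_0\Sigma_1)$, which is odd by Lemma \ref{Sigma}. So $n(\Gamma)=1$ by \eqref{nGamma}.
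\end{proof}

\section{Proof of the main theorem}\label{end}

\begin{para}\textbf{Proof that (1) and (2) are equivalent.}
Only one direction needs an argument. Suppose that (2) holds. A group of type ${}^1\!E_6$ with trivial Tits algebras and with $\alpha_2$ circled is split. So $a(G)_K$ is killed by extensions of coprime degrees, and it is zero. Thus $K$ splits $G$. Since $X_2$ has a point of odd degree, Prop.~\ref{odd.prop} gives (1).\qed
\end{para}

\begin{para}\textbf{Proof that (1) implies (3).}
By Lemma \ref{unique}, $G$ is some $G(h)$, so $a(G)=e_3(q_h)$ has the required shape. As $X_2$ has a point over $k(\varphi)$, the invariant $f_5$ vanishes there by \ref{symbol}.\qed
\end{para}

\begin{para}\textbf{Proof that (3) implies (1).}
The group $G$ is split by $K$. By Prop.~\ref{odd.prop}, we may replace $k$ by an extension of odd degree. So by \eqref{gps} and Prop.~\ref{Ghl}(c) we may assume that $G=G(h,\la)$. The form $q_h$ is similar to $\varphi$, by Prop.~\ref{Ghl}(a) and \eqref{hoff}. By \ref{symbol}, the vertex $\alpha_2$ is circled over $k(\varphi)$, so $\la$ is a spinor norm of $q_{h_0}$ over that field by Prop.~\ref{Ghl}(b). Theorem \ref{Sn.thm} says that it is one over $k$, and (1) follows.\qed
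\end{para}

Corollary \ref{table} now follows. The possible indexes and their Rost invariants are listed in \cite[Prop.~2.3]{GP}, the rows in which $a(G)$ is a symbol come from \ref{symbol} and \cite[Th.~0.2]{GP}, and the last row is Theorem \ref{MT}.

\begin{proof}[Proof of Corollary \ref{springer}]
Suppose that $X_\Theta$ has a zero-cycle of degree 1. If $\Theta$ is not contained in $\{1,2,6\}$, then $G$ is quasi-split over every field over which $X_\Theta$ has a point. So $a(G)=0$, and $G$ is quasi-split. Since $X_2$ has been treated, it remains to consider $X_{1,6}$.

In that case $2a(G)=0$ by restriction and corestriction, and $a(G)$ is a symbol over an extension of odd degree. It is then a symbol over $k$ \cite{Ro}, and $G=G(A,K)$ with $A$ reduced. Let $\pi$ and $\pi\ot\gamma$ be the Pfister forms of $f_3(A)$ and $f_5(A)$, and write $\gamma=\qf1\perp\gamma'$. The form $\pi\ot\gamma'$ depends only on $A$.

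By \cite[Th.~0.2]{GP}, $X_{1,6}$ has a point if and only if $\gamma$ can be chosen with $\gamma\ot[K]$ hyperbolic. This holds if and only if $[K]\perp\pi\ot\gamma'$ is isotropic. Indeed, in one direction $[K]\perp\gamma'$ is a neighbor of $\gamma\ot[K]$. In the other, $\pi\ot\gamma'$ represents $-\nu$ for a nonzero norm $\nu$ from $K$, so $\gamma$ can be chosen divisible by $\qf{1,-\nu}$ \cite[X.1.10]{Lam}. Springer's theorem for this quadratic form completes the proof.
\end{proof}

\section{Final observations}\label{final}

We now allow nontrivial Tits algebras. Let $C$ be an octonion $k$-algebra, and let $B$ be a central division $K$-algebra of degree 3 with a unitary involution $\tau$. The map $G_2\times\mathrm{Aut}(\mathrm{PSL}_3)\to\mathrm{Aut}(E_6)$ produces a group $G(C,B,\tau)$ of type $\dE$, whose 27-dimensional representations have Tits algebras $B$ and $B^{\mathrm{op}}$. Garibaldi and Petersson ask for its index in the ``Vista'' of \cite{GP}.

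Let $L\subset B$ be a cubic extension of $k$ fixed by $\tau$. Over $L$, the involution is adjoint to a diagonal hermitian form $\Gamma$ of rank 3. As shown in \cite{GP}, the group then becomes $G(A,KL)$ for the Albert algebra $A=\mathcal{H}_3(C_L,\Gamma)$.

\begin{prop}\label{vista}
The variety $X_2$ for $G(C,B,\tau)$ has a zero-cycle of degree $1$ if and only if $K$ splits $C$ and $f_5(A)=0$. In that case it has points over $K$ and over $L$.
\end{prop}

\begin{proof}
Over $L$, the Rost invariant is the symbol $[C]$. By \cite{GP}, $X_2$ has an $L$-point if and only if $KL$ splits $C$ and $f_5(A)=0$. As $[L:k]$ is odd, the first condition says that $K$ splits $C$. So the conditions are necessary, by Theorem \ref{MT} applied over $L$.

Conversely, if they hold, then $X_2$ has an $L$-point. Over $K$, the group contains the split group $G_2$, whose long root subgroups are root subgroups of $E_6$. So $X_2$ also has a $K$-point.
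\end{proof}

Parimala \cite{Pa} found a projective homogeneous variety of outer type $A$ with a zero-cycle of degree 1 and no rational point. The next example, which is in the same spirit, shows that the hypothesis on the Tits algebras cannot be removed from Corollary \ref{springer}.

\begin{eg}
Start with $K_1/k_1$ and $(B,\tau)$ as above, where $\tau$ is distinguished. This means that $\Gamma$ is isotropic, and such an involution exists on every $B$ that has a unitary involution \cite[\S19]{KMRT}. Extend scalars to $k=k_1((s))((t))$, and let $C$ be the octonion algebra with $[C]=[K]\cdot(s)\cdot(t)$. Since $\Gamma$ is isotropic, we may take it to be $\qf{1,-1,1}$, so $f_5(A)=0$. By Prop.~\ref{vista}, \emph{the variety $X_2$ for $G=G(C,B,\tau)$ has points over extensions of degrees $2$ and $3$. We claim that $G$ is anisotropic.}

Suppose not. As $B$ is a division algebra, $\alpha_2$ is circled. The derived group of the corresponding Levi subgroup is the special unitary group of a hermitian form of rank 2 over $(B,\tau)$. By Hensel's lemma, this form is $\qf{m_1b_1,m_2b_2}$, where $m_i\in\{1,s,t,st\}$ and the $b_i$ are defined over $k_1$.

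Choose the cubic extension $L=L_1((s))((t))$ with $L_1$ defined over $k_1$. Then $G_L\cong G(h)$ with $h=m_1h_1\perp m_2h_2$, where the $h_i$ have rank 3 and are defined over $L_1$. Because $h$ is special, its determinant shows that $m_1=m_2$. So $h$ is similar to a form defined over $L_1$, and $a(G_L)=e_3(q_h)$ comes from $L_1$. But $a(G_L)=[K]\cdot(s)\cdot(t)$, whose iterated residue is the nonzero class of $K_1L_1/L_1$. This proves the claim.
\end{eg}

Thus, for the groups $G(C,B,\tau)$, the invariants of Prop.~\ref{vista} govern zero-cycles but not rational points. We do not know a complete criterion for their isotropy over $k$ itself.

\end{document}
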